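# Chaos beyond the thermal regime for pinned manifolds: the nonlinear one-loop functional RG

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of a pinned elastic manifold whose disorders differ by a small amount $\delta$ decorrelate beyond an overlap length $L_\delta$. We determine $L_\delta$ from the nonlinear one-loop functional renormalization group equations, including the zero-temperature boundary layer where linear analysis fails. At $T=0$ we prove that $L_\delta^{a}$ is of order $\delta^{-1}[\ln(1/\delta)]^{K/a}$. For periodic disorder, $a=\epsilon/3$ and $K/a=3/2$. For random bond disorder, $a=(\epsilon-4\zeta)/2$ exactly, which is the droplet value, and $K$ is given by a quadrature. The same construction covers the crossover from the thermal regime. Given the standard convergence of the single-copy flow, an irrelevant temperature leaves the chaos exponent equal to $a$ but raises the power of the logarithm to $K/a+K/\theta$.

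## I. Introduction

### A. Overview

A pinned elastic manifold responds strongly to a weak change of its disorder. If the change has amplitude $\delta$, the old and new configurations nearly coincide up to an overlap length $L_\delta=\delta^{-1/\alpha+o(1)}$. For short-range disorder, droplet arguments [1,2] predict the chaos exponent $\alpha=d/2-\theta=(\epsilon-4\zeta)/2$. Here $d=4-\epsilon$ is the internal dimension, $\zeta$ the roughness exponent, and $\theta=d-2+2\zeta$. For $d=1$ this prediction has been proved in a solvable model [3].

The functional renormalization group (FRG) [4] addresses the question for general $d$. Le Doussal [5] derived the one-loop flow for two copies and found that they first separate within a chaos boundary layer (CBL). He left its growth open, with indications of an exponent below the droplet value.

Duemmer and Le Doussal [6] treated the thermal regime, where the CBL is thinner than the thermal boundary layer and the flow can be linearized. For periodic disorder they found the growth exponent $a=\epsilon[1/3-1/(2\ln(1/T))]$. For random bonds they obtained $a=0.083346(6)\,\epsilon$ numerically. They left open both the zero-temperature CBL and the relation between $a$ and $\alpha$.

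Daviet and Dupuis [7] met the same periodic equations, with $\epsilon=3$, in the one-dimensional Bose glass. They integrated them numerically and showed that the CBL has the same leading shape as the thermal layer. They also obtained $\alpha=\epsilon/3$ from a linear analysis with a singular eigenvector.

Here we solve the nonlinear problem, for any ratio of the two layer widths. We enclose the flow between explicit upper and lower solutions. This determines $L_\delta$ up to a constant factor at $T=0$, and shows that it is not a pure power of $\delta$. We also obtain the random bond exponent in closed form. All statements concern the one-loop equations.

### B. The model and the observables

The two copies have energy

$$
H=\sum_{i=1}^2\int d^dx\left[\tfrac12(\nabla u^i)^2+V_i(u^i,x)+\tfrac12m^2(u^i-v_0)^2\right].\tag{1}
$$

The Gaussian potentials have covariances $R_{ij}(u-u')\,\delta^d(x-x')$, with $R_{11}=R_{22}$ and, at the bare level, $R_{11}-R_{12}=\delta^2R_W$. We consider three cases:

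- Random periodic (RP): all correlators have period one, and $\zeta=0$.
- Random bond (RB): all correlators are short ranged.
- Random field (RF) with a short-range perturbation $R_W$: here $\zeta=\epsilon/3$.

Let $L=e^l\propto1/m$. The rescaled force correlators $\Delta=-\tilde R_{11}''$ and $D=-\tilde R_{12}''$ measure the covariances of the centers of mass $\bar u^i$ [8]. In particular,

$$
\Theta_l=\Delta(0)-D(0)=\Delta(0)\,\frac{\overline{(\bar u^1-\bar u^2)^2}}{2\,\overline{(\bar u^1-v_0)^2}}.\tag{2}
$$

We fix any sufficiently small threshold $\Theta_c$. We define $L_\delta$ as the scale at which $\Theta_l$ first reaches $\Theta_c$, ignoring an initial range $l<l_1$ that does not depend on $\delta$.

### C. Functional RG approach

Set $T_l=Te^{-\theta l}$, $g=T_l+\Delta(0)-\Delta(u)$ and $y=T_l+\Delta(0)-D(u)$. The one-loop equations [5,6] are

$$
\begin{aligned}
\partial_l\Delta&=(\epsilon-2\zeta)\Delta+\zeta u\Delta'-\tfrac12(g^2)'',\\
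\partial_lD&=(\epsilon-2\zeta)D+\zeta uD'-\tfrac12(y^2)''.
\end{aligned}\tag{3}
$$

We work with $n(u,l)=\int_0^u(\Delta-D)\,du'$ on $0<u<b$, where $b=1/2$ for RP and $b=\infty$ otherwise. Then $y=g+n'$ and $\Theta_l=n'(0,l)$. Subtracting the two equations and integrating gives

$$
\mathcal P[n]\equiv\partial_ln-(\epsilon-3\zeta)n-\zeta un'-\left(gn'+\tfrac12n'^2\right)'=0,\qquad n(0)=n(b)=0.\tag{4}
$$

The condition at $b$ is the potentiality constraint of Ref. [6]. We consider solutions with $n'$ bounded and continuous, and with $y\ge0$, as required of a variance. For $b=\infty$ we also require $n$ and $un'$ to be square integrable.

**Comparison principle.** The flux in (4) equals $\frac12(y^2-g^2)$. For trial functions we read $y^2$ as $y|y|$, so that the flux increases with the slope. Suppose that $\mathcal P[f_1]\le0\le\mathcal P[f_2]$ on an interval, and that $f_1\le f_2$ initially and at its ends. Then $f_1\le f_2$ at all later scales.

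To see this, multiply the difference of the two inequalities by $(f_1-f_2)_+$ and integrate. The flux term has the favorable sign, so $\partial_l\int(f_1-f_2)_+^2\le C\int(f_1-f_2)_+^2$. This is a standard tool for porous medium equations [9], whose connection with FRG flows was used in Ref. [10].

**The single copy.** Let $g_*=\Delta^*(0)-\Delta^*(u)$ be the zero-temperature fixed point, and let $\sigma=g_*'(0^+)>0$. Define the weight

$$
w=1-2u\quad(\text{RP}),\qquad w=(1+u)^{-2}\quad(b=\infty).
$$

For RP, $g_*=\epsilon u(1-u)/6$. The RF fixed point is also explicit [11], while the RB one is known by numerical shooting [4,12]. In these two cases we use only the following standard properties: $\zeta>0$; $g_*$ is $C^2$ on $[0,\infty)$ and positive for $u>0$; it has a positive limit at infinity; and $|g_*'|\le Cw$.

We make three hypotheses.

**(H1)** $g$ is continuous in $(u,l)$ and positive for $u>0$, with $g\ge T_l$ and $|g'|\le Cw$.

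**(H2)** For some $\gamma>0$ and all large $l$,

$$
|g-g_*|+|\partial_lg|\le C(e^{-\gamma l}g+T_l),\qquad |g'-g_*'|\le C(e^{-\gamma l}+T_l/g)\,w.\tag{5}
$$

**(H3)** $n(u,0)=\delta^2n_W(u)$, where $n_W\propto-R_W'$ is continuous and $0<n_W\le Cw$ on $(0,b)$. For RP, also $n_W'(1/2)<0$. Examples are $R_W=\cos2\pi u$ and $R_W=e^{-u^2}$.

Hypotheses (H1) and (H2) hold trivially when the single copy sits at its $T=0$ fixed point. Appendix C proves them for the line of RP fixed points at $\theta=0$. For a flowing temperature, or for smooth bare disorder, they express the usual convergence to the fixed point outside a thermal layer [6,11], and we assume them. They allow an initial Larkin regime without a cusp.

Constants $c,C>0$ never depend on $\delta$ or $l$. We write $X\asymp X'$ when $cX'\le X\le CX'$, and a dot denotes $d/dl$.

Section II solves the eigenvalue problem outside the layer. Section III constructs the layer and proves the growth law. Section IV derives the overlap length, and Section V discusses the results. The estimates are given in the appendices.

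## II. Zero temperature: the outer eigenfunction

Away from the origin, a small $n$ evolves under the operator

$$
\mathcal Lf=(\epsilon-3\zeta)f+\zeta uf'+(g_*f')'.\tag{6}
$$

Since $g_*$ vanishes linearly at $u=0$, the condition $f(0)=0$ cannot be imposed on its eigenfunctions. We look instead for a positive solution of $\mathcal L\varphi=2a\varphi$ with $\varphi(0)=1$ and $\varphi(b)=0$. The boundary layer will restore the condition at the origin.

### A. Random periodic class

Substitution gives

$$
\varphi=1-2u,\qquad a=\epsilon/3.\tag{7}
$$

On the circle, $\varphi$ jumps at the origin. Its derivative is the eigenvector of Ref. [7], a Dirac comb minus a constant.

### B. Random bond and random field classes

Take

$$
\varphi(u)=\exp\left(-\int_0^u\frac{\zeta u'}{g_*(u')}\,du'\right).\tag{8}
$$

Then $g_*\varphi'=-\zeta u\varphi$, so $\zeta u\varphi'+(g_*\varphi')'=-\zeta\varphi$. Hence

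$$
a=\frac{\epsilon-4\zeta}{2}.\tag{9}
$$

The function $f=-\varphi'=\zeta u\varphi/g_*$ is positive, finite at the origin, and has a Gaussian tail. Differentiating $\mathcal L\varphi=2a\varphi$ gives

$$
(\epsilon-2\zeta-2a)f+\zeta uf'+(g_*f)''=0.
$$

This is the RB shooting problem of Ref. [6]. With $\zeta=0.2082981\,\epsilon$ [12], its eigenvalue is $a=0.083404\,\epsilon$, which corrects the numerical value $0.083346(6)\,\epsilon$. For RF, Eq. (9) gives $a=-\epsilon/6$.

### C. The matching constant

Put $p=\varphi^2$ for RP and $p=\varphi$ otherwise. In all cases $p'/p=2\varphi'/\varphi+\zeta u/g_*$. Define

$$
Z=\int_0^bp\,du,\qquad K=\frac{\sigma}{2Z},\qquad j(u)=\frac1{Z\,p(u)}\int_u^bp\,du'.\tag{10}
$$

Thus $j(0)=1$ and $(pj)'=-p/Z$. For RP one finds $Z=1/6$, $j=1-2u$ and $K=\epsilon/2$.

## III. The chaos boundary layer at arbitrary $\Theta_l/T_l$

### A. The matched profile

We first motivate the construction. The flux in (4) takes the value $s=\frac12\Theta_l^2+T_l\Theta_l$ at the origin and is nearly constant across the layer. Hence $n'\approx\sqrt{g^2+2s}-g$ there.

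Outside the layer this slope decays as $s/(\sigma u)$. It therefore builds up an outer solution $q\varphi$ with amplitude $q\approx(s/\sigma)\ln[1/(T_l+\Theta_l)]$.

For $b=\infty$, integrating (4) gives

$$
\partial_l\int_0^\infty n\,du=2a\int_0^\infty n\,du-s,\tag{11}
$$

an identity noted at $T=0$ in Ref. [5]. With $n\approx q\varphi$ it suggests $\dot q\approx2aq-s/Z$. The last term is small only by a logarithm, and its accumulated effect diverges as $\delta\to0$. We therefore need to control the flow one order further.

### B. Upper and lower solutions

For a trial function $s(l)>0$, define

$$
\begin{gathered}
Y=\sqrt{g^2+2s},\qquad z=Y-g,\qquad \tau=\sqrt{T_l^2+2s},\qquad\Lambda=\ln(1/\tau),\\
F(u)=\int_0^uzj\,du',\qquad q=F(1/2),\qquad\eta=A\,(e^{-\gamma l}+\Lambda^{-2}).
\end{gathered}\tag{12}
$$

The amplitude $q$ increases strictly with $s$.

We need two fixed, smooth, nonnegative functions on $u>0$. The first, $\beta$, equals $\sqrt u$ for $u\le1/2$ and vanishes for $u\ge1$. The second, $\kappa$, vanishes for $u\le1$ and equals $u^{-2}$ for $u\ge2$. In particular $\kappa=0$ for RP. Set

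$$
N_\pm=\varphi F\pm\eta q\,\psi,\qquad\psi=\kappa-\varphi\int_0^u\frac{\beta j}{Y}\,du'.\tag{13}
$$

Each sign has its own $s=s_\pm(l)$, which evolves according to

$$
\dot q=2aq-s/Z\pm C_1\eta q.\tag{14}
$$

Both functions vanish at $0$ and $b$, and $N_\pm'(0)=\tau_\pm-T_l$.

**Lemma 1.** One can choose $C_1$, $A$, $\gamma$, $l_1$ and $\tau_c$ so that the following holds for $l\ge l_1-1$, as long as $\tau\le\tau_c$. We have $\pm\mathcal P[N_\pm]\ge0$ on $(0,b)$. Moreover,

$$
q=\frac{s\Lambda}{\sigma}\left[1+O(e^{-\gamma l}+\Lambda^{-1})\right],\tag{15}
$$

$$
\pm\mathcal P[N_\pm]\ge q\left(\frac{\eta}{4\sqrt u}-C\right)\qquad(0<u\le1/4).\tag{16}
$$

The proof is in Appendix A. We may increase $l_1$ and decrease $\tau_c$ freely. We arrange that $T_l\le\tau_c/2$ for $l\ge l_1-1$, which restricts the bare temperature only when $\theta=0$. We also take $\Theta_c\le\tau_c/2$.

### C. The growth law

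The bare perturbation has no boundary layer. The next lemma, proved in Appendix B, shows that one forms within a bounded range of $l$.

**Lemma 2.** There is a constant $M$ such that, for all small $\delta$, the choice $q_\pm(l_1-1)=M^{\pm1}\delta^2$ gives $N_-\le n\le N_+$ at $l=l_1$.

**Theorem.** Assume (H1)–(H3), and let $\delta$ be small. For $l\ge l_1$,

$$
\Theta_-(l)\le\Theta_l\le\Theta_+(l),\qquad\Theta_\pm=\tau_\pm-T_l,\tag{17}
$$

each bound holding as long as its own $\tau_\pm\le\tau_c$. For either sign, $q(l_1)\asymp\delta^2$ and

$$
q\asymp\Theta_\pm(\Theta_\pm+T_l)\,\Lambda,\qquad
\frac{d\ln q}{dl}=2a-\frac{2K}{\Lambda}+O(\Lambda^{-2}+e^{-\gamma l}).\tag{18}
$$

*Proof.* The two lemmas and the comparison principle give $N_-\le n\le N_+$ for $l\ge l_1$. All three functions vanish at $u=0$, so their slopes there are ordered in the same way. This is (17). Equation (18) follows from (14), (15) and $2s=\Theta_\pm(\Theta_\pm+2T_l)$. ∎

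When $a>0$, it follows that $\ln L_\delta$ lies between the values of $l$ at which $\Theta_+$ and $\Theta_-$ reach $\Theta_c$.

## IV. The overlap length

### A. Zero temperature

Consider either sign, and suppose that $2s\ge T_l^2$, as is automatic at $T=0$. Then $q\asymp\tau^2\Lambda$, so $x=\ln(1/q)$ satisfies $x=2\Lambda-\ln\Lambda+O(1)$. Equation (18) becomes

$$
\dot x=-2a+\frac{4K}{x}+O(x^{-2}\ln x+e^{-\gamma l}).
$$

For large $l_1$ and small $\tau_c$, the rate $\dot x$ is within a factor of two of $-2a$. The error term therefore has a bounded integral over $l$. The derivative of

$$
x+\frac{2K}{a}\ln x+2al
$$

is of the order of that error, so this combination is constant up to $O(1)$. Equivalently,

$$
q(l)\asymp q(l')\,e^{2a(l-l')}\left[\frac{x(l)}{x(l')}\right]^{2K/a}.\tag{19}
$$

At $T=0$ we take $l'=l_1$. The conserved combinations for the two signs differ by $O(1)$, so $x_+-x_-=O(1)$ and $\Theta_+\asymp\Theta_-$. Using $\Theta_\pm^2\asymp q/x$, we obtain for $l_1\le l\le\ln L_\delta$

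$$
\Theta_l\asymp\delta\,e^{al}\,\frac{[\ln(1/\Theta_l)]^{K/a-1/2}}{[\ln(1/\delta)]^{K/a}}.\tag{20}
$$

Although $\Theta_0$ is of order $\delta^2$, a bounded range of $l$ raises it to order $\delta/\sqrt{\ln(1/\delta)}$. The same singularity was found in Ref. [5] for stationary solutions of the RF problem.

For $a>0$, setting $\Theta_l=\Theta_c$ gives the main result:

$$
\boxed{\;L_\delta\asymp\left[\frac{[\ln(1/\delta)]^{K/a}}{\delta}\right]^{1/a}\qquad(T=0).\;}\tag{21}
$$

Since $|\dot x|\asymp1$, Eq. (20) can also be written as

$$
\Theta_l\asymp(L/L_\delta)^a\,\left[1+\ln(L_\delta/L)\right]^{K/a-1/2}.\tag{22}
$$

For RP disorder these formulas read

$$
L_\delta\asymp\delta^{-3/\epsilon}[\ln(1/\delta)]^{9/(2\epsilon)},\qquad
\Theta_l\asymp(L/L_\delta)^{\epsilon/3}\left[1+\ln(L_\delta/L)\right].
$$

For RF disorder with a short-range perturbation, $a=-\epsilon/6$ is negative and (20) holds for all $l\ge l_1$. At fixed small $\delta$, $\Theta_l$ decays as $L^{-\epsilon/6}(\ln L)^{-6K/\epsilon-1/2}$. This proves, at one loop, the decay exponent conjectured for "subdominant chaos" in Ref. [5].

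### B. Irrelevant temperature

Let $a>0$ and $\theta>0$, and fix $T>0$. Constants may now depend on $T$. Since $s$ increases (Appendix A), the condition $2s=T_l^2$ defines a unique crossover scale $l_\times$.

Before the crossover, $\Lambda=\theta l+O(1)$ and $\Theta_\pm\asymp q/(lT_l)$. Integrating (18) gives

$$
q\asymp\delta^2e^{2al}\,l^{-2K/\theta},\qquad
\Theta_l\asymp\delta^2e^{(2a+\theta)l}\,l^{-1-2K/\theta}.\tag{23}
$$

This confirms the exponent $\tilde a=a+\theta/2$ of Ref. [6] and supplies its logarithmic factor.

The thermal regime ends at $l_\times\simeq\ln(1/\delta)/(a+\theta)$, where $\Theta_l\asymp T_l$ is still small. We then apply (19) with $l'=l_\times$ and $x(l_\times)\asymp\ln(1/\delta)$. The result is

$$
\boxed{\;L_\delta\asymp\left[\frac{[\ln(1/\delta)]^{K/a+K/\theta}}{\delta}\right]^{1/a}\qquad(T>0,\ \theta>0).\;}\tag{24}
$$

The chaos exponent is therefore $\alpha=a$. The value $\alpha=\tilde a$, suggested tentatively in Ref. [6], would require (23) to persist beyond $l_\times$.

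### C. Marginal temperature

Take the RP fixed point at $\theta=0$ and small $T$. By Appendix C, the constants in (18) are uniform in $T$.

While $2s\le T^2$, we have $\Lambda=\ln(1/T)+O(1)$. The subsequent growth to $\Theta_c$ takes a range $O(\ln(1/T))$ of $l$, independent of $\delta$. Every limit point of $\ln(1/\delta)/\ln L_\delta$ as $\delta\to0$ therefore satisfies

$$
\alpha=\epsilon\left[\frac13-\frac1{2\ln(1/T)}+O\!\left(\frac1{\ln^2(1/T)}\right)\right].\tag{25}
$$

In this case the linear eigenvalue of Ref. [6] does give the chaos exponent of the nonlinear flow, to the stated accuracy.

## V. Summary and Discussion

The thermal and zero-temperature regimes obey a single law, Eq. (18). The growing quantity is $q\asymp\Theta_l(\Theta_l+T_l)\Lambda$, and its growth exponent is reduced by $K/\Lambda$, where $\Lambda=\ln[1/(T_l+\Theta_l)]$. At $T=0$ the layer sets its own cutoff. The reduction then accumulates into the power of $\ln(1/\delta)$ in (21). For random bonds, the one-loop chaos exponent equals the droplet value, and the slower growth suspected in Ref. [5] amounts to a logarithmic factor.

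These factors matter for numerical work. Even with perfect resolution in $u$, the ratio $\ln(1/\delta)/\ln L_\delta$ approaches $a$ from below, with an error of order $\ln\ln(1/\delta)/\ln(1/\delta)$. This adds to the resolution effect identified in Refs. [6,7].

The scope of the results is as follows. Equations (20)–(22) and (25) need no further assumption on the single-copy flow when that copy sits at the stated fixed point. Equations (23) and (24), and the extension to smooth bare disorder, rely on (H1) and (H2). We have not computed the constant prefactors.

Finally, higher loops are known to modify the thermal layer [13], and they may also modify the CBL. Whether the logarithmic factors survive in the microscopic model remains open.

## Appendix A: Proof of Lemma 1

We take $l$ large, $\tau$ small, $A\ge1$, $\eta\le1$ and $\gamma\le1/2$. Lowering $\gamma$ only weakens (H2), and the constants below do not depend on $A$ or $\gamma$. We write $N=N_\pm$ and

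$$
\xi=\pm\eta,\qquad\eta_0=\eta/A,\qquad\mu=\eta+\Lambda^{-1},\qquad\omega=(1+u^{-1/2})\,w.
$$

### 1. The profile and its scale dependence

Hypotheses (H1) and (H2) give $g\asymp T_l+g_*$. Hence

$$
Y\asymp\tau+g_*,\qquad z\asymp s/Y,\qquad|Y'|\le C,\qquad|z'|\le Cs/Y^2.
$$

For $b=\infty$, the functions $\varphi$, $\varphi'$ and $\varphi''$ have Gaussian tails, and $j\le C/(1+u)$. In all cases $j$ and $j'$ are bounded.

For $u\le\tau$ we have $zj/s=O(1/\tau)$. For $\tau\le u\le1/2$, Eq. (5) and $z=2s/(Y+g)$ give

$$
\frac{zj}{s}=\frac1{\sigma u}+O\!\left(1+\frac{e^{-\gamma l}}{u}+\frac{\tau}{u^2}\right).
$$

Integration proves (15). Together with $z\le Cs/g_*$, it also gives

$$
F\ge q/2\quad(u\ge\Lambda^{-6}),\qquad F\le Cq(1+u),\qquad\varphi\,|F-q|\le Cs\,\omega.\tag{A1}
$$

Differentiating $z$ yields

$$
\partial_lz=z\left[\frac{\dot s}{s}\left(1-\frac z{2Y}\right)-\frac{\partial_lg}{Y}\right].\tag{A2}
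$$

Since $\int_0^{1/2}z(z+T_l)Y^{-1}du\le Cs$, we obtain

$$
\dot q/q=(\dot s/s)\left[1+O(\Lambda^{-1})\right]+O(e^{-\gamma l}+\Lambda^{-1}).
$$

Thus (14) is a regular differential equation for $s$. Along its solutions,

$$
\frac{\dot q}{q}=2a+O(\mu),\qquad\frac{\dot s}{s}=2a+O(\mu),\qquad|\dot\Lambda|\le C,\qquad|\dot\eta|\le(\gamma+C/\Lambda)\,\eta.\tag{A3}
$$

Below we write $N=\varphi v+\xi q\kappa$, where $v(0)=0$, $v'=jh$ and $h=z-\xi q\beta/Y$.

### 2. Near the origin

Let $u\le1/4$, so that $\kappa=0$ and $\beta=\sqrt u$. Then $N'=z+r$, where

$$
r=-\xi q\sqrt u/Y+r_1,\qquad r_1=\varphi'v+(\varphi j-1)h.
$$

We have $|v|\le Cq$, $|h|+u|h'|\le Cq/Y$ and $\varphi j-1=O(u)$. It follows that

$$
|r_1|\le Cq,\qquad|r_1'|\le\frac{Cq}{Y},\qquad|r|\le\frac{Cq}{\sqrt Y},\qquad|r'|\le\frac{Cq}{Y\sqrt u}.
$$

Because $q\le C\Lambda\tau^2$, we have $|r|\ll Y$, so $g+N'=Y+r>0$. The flux is exactly

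$$
gN'+\tfrac12N'^2=s-\xi q\sqrt u+Yr_1+\tfrac12r^2.
$$

Here $|(Yr_1)'|\le Cq$ and $|rr'|\le Cq\Lambda\sqrt{\tau/u}$. The remaining terms $N$, $uN'$ and $\partial_lN$ are $O(q)$, by (A2) and (A3). Therefore

$$
\mathcal P[N]=\frac{q}{2\sqrt u}\left[\xi+O(\Lambda\sqrt\tau)\right]+O(q).
$$

Since $\eta\ge\Lambda^{-2}$, this proves (16). The right side of (16) is positive for $u\le\Lambda^{-6}$.

### 3. Away from the origin

Let $u\ge\Lambda^{-6}$. Then $g\ge c\Lambda^{-6}$, while $\tau=e^{-\Lambda}$. Consequently

$$
|g-g_*|\le C\eta_0g_*,\qquad|\partial_lg|\le C\eta_0g,\qquad|g'-g_*'|\le C\eta_0w.
$$

Also $|N'|\le Cq\Lambda^6$ and $|N''|\le Cq\Lambda^{12}w$. For RP, the factor $w$ in the last bound comes from $N''=\varphi v''+2\varphi'jh$ and $j=\varphi=w$. Hence $g+N'>0$ and $N'N''=O(\eta_0qw)$.

Let $\mathcal L_g$ be the operator (6) with $g$ in place of $g_*$. The formula for $p'/p$ gives the identity

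$$
(\mathcal L_g-2a)(\varphi v)=\frac\varphi p\,(pgv')'+v\,[(g-g_*)\varphi']'+\zeta u\varphi v'\left(1-\frac g{g_*}\right).
$$

The last two terms are $O(\eta_0qw)$. In the first term, $gv'=j\,gh$, and both $gh-(s-\xi q\beta)$ and its derivative are $O(q\tau)$. Using $(pj)'=-p/Z$, we find

$$
(\mathcal L_g-2a)N=-\frac sZ\,\varphi-\xi qQ+O(\eta_0qw),\tag{A4}
$$

where

$$
Q=\varphi\,(j\beta'-\beta/Z)-(\mathcal L-2a)\kappa.
$$

The function $Q$ does not depend on $l$. It behaves as $1/(2\sqrt u)$ at the origin. For $b=\infty$ it behaves as $\zeta u^{-2}$ at infinity, by (9). For RP it is $O(\varphi)$ near $u=1/2$. We can therefore fix $C_1$ and $c_1>0$ such that

$$
Q+C_1\varphi\ge c_1\omega.\tag{A5}
$$

For the scale derivative, write $N=q\varphi+\varphi(F-q)+\xi q\psi$. The integral $F-q=\int_{1/2}^uzj$ involves only the present region. There (A2) and (A3) give $(\partial_l-2a)z=O(\mu z)$. By (A1), the middle term contributes $O(\mu s\omega)$.

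Next, $|\psi|\le Cw$. The bound $|\partial_lY|\le C(e^{-\gamma l}Y+\tau)$ gives $|\partial_l\psi|\le C(e^{-\gamma l}+\sqrt\tau)\,w$. Using (A3) and $s\le Cq/\Lambda$, we get

$$
(\partial_l-2a)N=(\dot q-2aq)\varphi+O\big(q\omega\,[\eta_0+\eta(\gamma+\mu)]\big).\tag{A6}
$$

We subtract (A4) and the term $N'N''$ from (A6), and use (14) and (A5). This gives

$$
\pm\mathcal P[N_\pm]\ge\eta q\omega\left[c_1-C(A^{-1}+\gamma+\mu)\right].
$$

First choose $A$ large and $\gamma$ small. Then choose $l_1$ large and $\tau_c$ small, so that $\mu$ is small. The bracket is then positive. ∎

## Appendix B: Proof of Lemma 2

Constants here may depend on $l_1$, but not on $M$ or $\delta$.

### 1. Bounds for $0\le l\le l_1$

Zero solves (4), so $n\ge0$. For $\bar n=C\delta^2e^{C'l}w$, (H1) bounds every spatial term of $\mathcal P[\bar n]$ by a fixed multiple of $\bar n$ when $\delta$ is small. So $\bar n$ is an upper solution for large $C'$, and

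$$
0\le n\le C\delta^2w.\tag{B1}
$$

For a lower bound, use $c\delta^2e^{-C'l}\chi(u)$ with

$$
\begin{aligned}
\chi&=(u-u_-)^2(u_+-u)^2&&\text{on }[u_-,u_+]\quad(b=\infty),\\
\chi&=(1-2u)\,[u(1-u)-u_-(1-u_-)]^2&&\text{on }[u_-,1/2]\quad(\text{RP}),
\end{aligned}
$$

where $u_->0$. Near a double zero of $\chi$, the positive diffusion term dominates the drift, since $g$ is bounded below there. Elsewhere every spatial term is $O(\chi)$. At $u=1/2$ this uses $|g'|\le Cw$ and the oddness of $\chi$ about that point.

We thus have a lower solution for large $C'$. By (H3), on every fixed bounded interval away from the origin,

$$
n\ge c\delta^2\varphi.\tag{B2}
$$

### 2. Size of the trial functions

For small $\eta$ we have $\eta q\int_0^u\beta j/Y\le F/2$. For $u\ge\Lambda^{-6}$ this follows from (A1), because the integral is bounded. For $u\le\Lambda^{-6}$ it follows from $q\beta/Y\le Cz\Lambda^{-2}$. Hence

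$$
N_+\ge\tfrac12\varphi F+\eta q\kappa,\qquad N_-\le2\varphi F-\eta q\kappa.\tag{B3}
$$

### 3. Formation of the layer

Treat each sign separately. Let $\bar q=M^{\pm1}\delta^2$ and $\bar\eta$ be the values of $q$ and $\eta$ at $l=l_1-1$. By (A3), $q$ and $\eta$ change by bounded factors on $[l_1-1,l_1]$. Put

$$
\tilde N_\pm=N_\pm\pm2\bar q\,(l_1-l),\qquad u_2=c_2\bar\eta^2.
$$

For a small absolute constant $c_2$, Eq. (16) gives $\pm\mathcal P[\tilde N_\pm]\ge0$ on $(0,u_2)\times[l_1-1,l_1]$. The definition of $\eta$ shows that $u_2\ge\Lambda^{-6}$. It also bounds $u_2$ and $\eta$ below independently of $M$ and $\delta$.

*Upper bound.* Take $M$ large. By (B1), $\tilde N_+\ge n$ on $[0,u_2]$ at $l=l_1-1$. The same holds at $u=0$. At $u=u_2$ it follows from (A1), (B1) and (B3). Comparison gives $n\le N_+$ on $[0,u_2]$ at $l=l_1$. For $u\ge u_2$ we have directly $N_+\ge cM\delta^2w\ge n$.

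*Lower bound.* Since $F\le q$ for $u\le1/2$, we have $\tilde N_-\le0$ on $[0,u_2]$ at $l=l_1-1$. The same holds at $u=0$. At $u=u_2$, Eq. (B2) gives $\tilde N_-\le C\delta^2/M\le n$ for large $M$. Comparison gives $N_-\le n$ on $[0,u_2]$ at $l=l_1$.

For $u\ge u_2$, Eqs. (A1) and (B3) give $N_-\le Cq(1+u)\varphi-\eta q\kappa$. When $b=\infty$, this is negative beyond a fixed value of $u$. On the remaining bounded interval, (B2) gives $N_-\le n$ for large $M$. ∎

## Appendix C: The marginal periodic fixed point

For $\theta=\zeta=0$ and small $T$, Refs. [6,11] give by quadrature an even, smooth fixed point of period one. It has $g(0)=T$ and $g'>0$ on $(0,1/2)$. Its equation is

$$
(gg')'=\epsilon(\bar g-g),
$$

where $\bar g=T+\Delta(0)>T$ is the mean of $g$. A first integral gives

$$
g'^2=\epsilon\left(\bar g-\tfrac23g-B/g^2\right),\qquad(g-g_*)''=\epsilon B/g^3,\qquad B=\bar gT^2-\tfrac23T^3>0.
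$$

Thus $g-g_*$ is convex on $(0,1/2)$, with zero slope at $1/2$. It decreases from the value $T$, so $g\le g_*+T$ and $\bar g\le C$.

Next, $P=gg'$ is positive on $(0,1/2)$, vanishes at both ends, and obeys $P''=-\epsilon P/g$. Integrating against $\sin2\pi u$ gives $\max g\ge\epsilon/(4\pi^2)$. The first integral at $u=1/2$ then gives $\bar g\ge\epsilon/(6\pi^2)$.

For small $T$, it follows that $(g^2)''\ge c$ on a fixed neighborhood of the origin. With monotonicity, this yields $g\asymp T+u$. Finally,

$$
|g'-g_*'|=\epsilon B\int_u^{1/2}g^{-3}\,du'\le C\,\frac{T^2}{g^2}\,w.
$$

Integrating once more gives $|g-g_*|\le CT$. Since $\partial_lg=0$, (H1) and (H2) hold uniformly in $T$. ∎
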